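\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Conj}[equation]{Conjecture}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\As}{\operatorname{As}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}

\title[Twisted GGP conjecture for sums of characters]{A short proof of the twisted Gan-Gross-Prasad conjecture for sums of characters}
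\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Gan proved the local twisted GGP conjecture for L-parameters that are sums of conjugate self-dual characters of the appropriate parity. We give a shorter proof, which uses neither A-packets nor Ext groups. It rests on an isomorphism between the theta lifts to $\U_{2n+1}$ of the trivial representations of $\U_n$ and $\U_{n+1}$.
\end{abstract}

\maketitle

\section{Problem, Conjecture and Results}

The twisted conjecture of Gan, Gross and Prasad \cite{GGP23} predicts when a representation of a unitary group over a quadratic extension maps to a Weil representation of the unitary group over the base field. Chen and Gan \cite{CG} proved it for a family of tempered L-packets that includes the packets of largest size. This paper gives a simpler proof of their theorem. We begin with the notation needed to state it.

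\subsection{Biquadratic extension}
Throughout, $F$ is a non-Archimedean local field of characteristic $0$ and of any residual characteristic. We fix distinct quadratic field extensions $E$ and $K$ of $F$, with compositum $L$, and write $\Gal(L/K)=\langle\sigma\rangle$ and $\Gal(L/E)=\langle\tau\rangle$. For a character $\chi$ of $E^\times$, put $\chi_L=\chi\circ\Nm_{L/E}$.

Choose a non-trivial additive character $\psi_F$ of $F$ and an element $\delta\in E^\times$ of trace zero. For the extension $L/K$ we use $\psi_K=\psi_F\circ\Tr_{K/F}$ and the same $\delta$. For a representation $N$ of the Weil-Deligne group of $E$, respectively $L$, we abbreviate
\[
\epsilon_E(N)=\epsilon\left(\tfrac12,N,\psi_F(\Tr_{E/F}(\delta\,\cdot\,))\right),\qquad
\epsilon_L(N)=\epsilon\left(\tfrac12,N,\psi_F(\Tr_{L/F}(\delta\,\cdot\,))\right).
\]
We also put $\gamma=\omega_{K/F}(\delta^2)$.

\subsection{Spaces and L-packets}
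An $n$-dimensional Hermitian space $X$ over $E$ is determined by its sign
\[
\epsilon(X)=\omega_{E/F}\left((-1)^{n(n-1)/2}\det X\right).
\]
For a skew-Hermitian space $V$ we set $\epsilon(V)=\epsilon(\delta^{-1}V)$, where $tV$ denotes $V$ with its form multiplied by $t$. The same definitions apply to $L/K$. Since $\omega_{L/K}=\omega_{E/F}\circ\Nm_{K/F}$ is trivial on $F^\times$, the space $V_K=V\otimes_FK$ always has sign $+1$.

An L-parameter for a unitary group in $n$ variables is an $n$-dimensional conjugate self-dual representation $M$ of parity $(-1)^{n-1}$. Call an irreducible summand of $M$ \emph{good} if it is conjugate self-dual of that parity. A character $\eta$ of the component group $A_M$ amounts to a sign $\eta(N)$ for each isomorphism class of good summands $N$. The local Langlands correspondence \cite{Mok,KMSW} attaches to $(M,\eta)$ an irreducible representation $\pi(M,\eta)$ of the unitary group of the space of sign
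\[
\eta(z_M)=\prod_{N\text{ good}}\eta(N),
\]
where the summands are counted with multiplicity. For skew-Hermitian spaces we use the Whittaker datum given by $\psi_F$ or $\psi_K$. For a Hermitian space $X$ we use the identification $\U(X)=\U(\delta X)$, as in \cite[\S 2.4]{GI16}. The L-packet $\Pi_M$ of $\U(V_K)$ thus consists of the $\pi(M,\eta)$ with $\eta(z_M)=1$.

\subsection{Twisted GGP problem}
Let $V$ be an $n$-dimensional skew-Hermitian space over $E$, let $\mu$ be a conjugate-symplectic character of $E^\times$, and let $\omega_{V,\mu}$ be the associated Weil representation of $\U(V)$. For a representation $\Pi$ of $\U(V_K)$, put
\[
m_V(\Pi,\mu)=\dim\Hom_{\U(V)}(\Pi,\omega_{V,\mu}).
\]
For an L-parameter $M$ of $\U(V_K)$ and a good summand $N$, define the signs
\begin{align*}
s(M,\mu)&=\epsilon_E\left(\As^+_{L/E}(M)\cdot\mu^{-1}\right)\cdot\gamma^{n(n-1)/2},\\
\eta_{M,\mu}(N)&=\epsilon_E\left(\Ind_L^E\left({}^\tau N\otimes(M/N)\right)\cdot\mu^{-1}\right).
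\end{align*}
For a given packet, the four assertions of the conjecture of \cite{GGP23} (see \cite[Conj. 1.1]{CG}) combine into the following statement.

\begin{Conj}\label{C}
Let $M$ be a generic L-parameter for $\U(V_K)$. Then $\eta_{M,\mu}(z_M)=1$. Moreover, for each of the two $n$-dimensional spaces $V$ and each $\pi(M,\eta)\in\Pi_M$,
\[
m_V(\pi(M,\eta),\mu)=
\begin{cases}
1&\text{if $\epsilon(V)=s(M,\mu)$ and $\eta=\eta_{M,\mu}$},\\
0&\text{otherwise}.
\end{cases}
\]
\end{Conj}

The paper \cite{GGP23} proves this for $n\leq2$. It also treats unitary principal series, apart from the determination of $\eta$ when they are reducible.

\subsection{Main result}
We shall prove the main theorem of \cite{CG}.

\begin{Thm}[Chen-Gan]\label{T:Main}
Suppose that $M=M_1+\cdots+M_n$, where the $M_i$ are conjugate self-dual characters of $L^\times$ of parity $(-1)^{n-1}$, not necessarily distinct. Then Conjecture \ref{C} holds for $M$ and every $\mu$.
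\end{Thm}

In odd residual characteristic, Le \cite{Le} has since proved the conjecture for all tempered parameters by means of local trace formulas. His argument takes Theorem \ref{T:Main} as an input.

\subsection{Idea of proof}
We keep the inductive scheme of \cite{CG}. A member of the packet in $n+1$ variables is the theta lift of a representation $\Sigma$ in $n$ variables, and one compares its multiplicity with that of the equal rank lift of $\Sigma$. This comparison is the substance of the proof.

In \cite{CG} it is made by identifying the big theta lifts to $\U_{2n}$ of pieces of two Weil representations. That requires M{\oe}glin's results on A-packets, Adams' conjecture with its refinement on labels, a reducibility result of Atobe, an Ext vanishing theorem, and separate arguments in low rank.

We instead absorb the Weil representation into the dual pair, by adding a line to the $2n$-dimensional space. The objects to compare become the lifts to $\U_{2n+1}$ of the \emph{trivial} representations of $\U_{n+1}$ and $\U_n$. Two observations identify them.
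\begin{itemize}
\item Both lifts are irreducible. This follows by induction, because their Fourier-Jacobi modules are lifts of the same kind with $n$ lowered by one.
\item We have $\U_{n+1}\times\U_n\subset\U_{2n+1}$, and in equal rank the trivial representation lifts to the trivial representation. This gives an invariant pairing between one lift and the contragredient of the other.
\end{itemize}
The resulting identity of multiplicities has no non-vanishing hypothesis, so it gives existence and uniqueness together. Beyond classical facts on Weil representations and root numbers, we use only the local Langlands correspondence and Gan and Ichino's description of theta lifts in equal and almost equal rank. Both are used in \cite{CG} as well.

The two techniques have precedents. Detecting constituents with the Fourier-Jacobi functor is the method of Weissman \cite{We}, and Karasiewicz and Savin \cite[\S 9]{KS} use it to prove the irreducibility of some exceptional theta lifts. Takeda \cite{Ta} computes Fourier-Jacobi modules of lifts of characters to even unitary groups. Our pairing is a variant of the doubling seesaw, as in \cite{HKS}. Most cases of our irreducibility statement also follow from the general results of Chen and Zou \cite{CZ}, which rely on Ext vanishing and derivatives; we do not use them.

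The two lifts are compared in \S\ref{S:WR}, and Theorem \ref{T:Main} is deduced in \S\ref{S:Proof}.

\section{Weil representations}\label{S:WR}

\subsection{Local theta correspondence}
Let $(V,\langle\,,\rangle)$ be skew-Hermitian and $(X,(\,,))$ Hermitian over $E$, and give $V\otimes_EX$ the symplectic form $\Tr_{E/F}(\langle\,,\rangle\otimes(\,,))$. Let $\alpha,\beta$ be characters of $E^\times$ with
\[
\alpha|_{F^\times}=\omega_{E/F}^{\dim X},\qquad\beta|_{F^\times}=\omega_{E/F}^{\dim V}.
\]
We write $\Omega_{V,X}^{\alpha,\beta}$ for the Weil representation of $\U(V)\times\U(X)$ in which $\alpha$ defines the splitting over $\U(V)$ and $\beta$ the splitting over $\U(X)$ \cite{Ku94,HKS}. For $X=\langle1\rangle$ and $\alpha=\mu$, its restriction to $\U(V)$ is $\omega_{V,\mu}$.

If $\pi$ is an irreducible representation of one of the two groups, the largest $\pi$-isotypic quotient of $\Omega_{V,X}^{\alpha,\beta}$ is $\pi\boxtimes\Theta(\pi)$, and the big theta lift $\Theta(\pi)$ has finite length. In particular, the eigenspaces in $\omega_{V,\mu}$ of the compact centre of $\U(V)$ have finite length. Hence the unitary representation $\omega_{V,\mu}$ is admissible.

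The splitting over $\U(V)$ is obtained by restriction from $\U(V\oplus-V)$. On that group it is the unique splitting for which the Siegel Levi subgroup $\GL(V)$ acts in the Schr\"odinger model by linear substitutions, multiplied by $\alpha\circ\det$ and by a positive character. The same holds for $\U(X)$ and $\beta$. This description gives three standard compatibilities.

\begin{itemize}
\item[(W1)] On $\U(V_1)\times\U(V_2)\times\U(X)$ we have
\[
\Omega_{V_1\oplus V_2,X}^{\alpha,\beta_1\beta_2}\simeq\Omega_{V_1,X}^{\alpha,\beta_1}\otimes\Omega_{V_2,X}^{\alpha,\beta_2},
\]
and symmetrically for a decomposition of $X$.

\item[(W2)] Let $c_V$ and $c_X$ be the maps that conjugate coordinates in orthogonal bases. Then $\Omega_{-V,X}^{\alpha^{-1},\beta^{-1}}=\Omega_{V,-X}^{\alpha^{-1},\beta^{-1}}$ is isomorphic to the complex conjugate of $\Omega_{V,X}^{\alpha,\beta}$, and also to the twist of $\Omega_{V,X}^{\alpha,\beta}$ by conjugation by $(c_V,c_X)$. Indeed, each operation changes the sign of the symplectic form and inverts $\alpha$ and $\beta$.

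\item[(W3)] Let $W$ be Hermitian over $L$, and let $\calR W$ be the underlying $E$-space with the form $\Tr_{L/E}(\,,)$. If $\xi$ is a character of $L^\times$ with $\xi|_{K^\times}=\omega_{L/K}^{\dim W}$, then on $\U(V)\times\U(W)$ we have
\[
\Omega_{V_K,W}^{\xi,\beta_L}\simeq\Omega_{V,\calR W}^{\xi|_{E^\times},\beta}.
\]
Indeed, $V_K\otimes_LW=V\otimes_E\calR W$ compatibly with $\Tr_{K/F}$, and we have $\det_L=\det_E$ on $\GL(V)$ and $\det_E=\Nm_{L/E}\circ\det_L$ on $\GL(W)$.
\end{itemize}

Our main object is the big theta lift of the trivial representation of $\U(V)$, that is, the space of coinvariants
\[
R_{V,X}^{\alpha,\beta}=\left(\Omega_{V,X}^{\alpha,\beta}\right)_{\U(V)}.
\]
We drop the superscripts when they do not matter. Conjugation by $c_X$ takes every irreducible representation of $\U(X)$ to its contragredient \cite[Ch. 4, II.1]{MVW}. So (W2) gives
\begin{equation}\label{E:dual}
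R_{-V,X}^{\alpha^{-1},\beta^{-1}}\simeq\left(R_{V,X}^{\alpha,\beta}\right)^\vee\quad\text{whenever $R_{V,X}^{\alpha,\beta}$ is irreducible.}
\end{equation}

\subsection{Results of Gan and Ichino}
Let $Y$ be skew-Hermitian and $Y'$ Hermitian, and form theta lifts with $\Omega_{Y,Y'}^{\chi,\chi'}$. Let $\phi$ be any L-parameter for $\U(Y)$. The following statements are proved in \cite[App. C]{GI14} and \cite{GI16}; see \cite[\S 4]{GI16}.

\begin{itemize}
\item[(P1)] Suppose that $\dim Y'=\dim Y$, and let $\pi=\pi(\phi,\eta)\in\Irr\U(Y)$. Then $\Theta(\pi)\neq0$ if and only if $\epsilon(Y)\epsilon(Y')=\epsilon_E(\phi\chi^{-1})$. In that case $\Theta(\pi)$ has the quotient $\pi(\phi\chi^{-1}\chi',\eta')$, where
\[
\eta'(N\chi^{-1}\chi')=\eta(N)\,\epsilon_E(N\chi^{-1}).
\]

\item[(P2)] Suppose that $\dim Y'=\dim Y+1$. A representation $\pi(\phi\chi^{-1}\chi'+\chi',\eta')$ of $\U(Y')$ is a quotient of $\Theta(\pi(\phi,\eta))$, where $\eta(N)=\eta'(N\chi^{-1}\chi')$ and $Y$ is taken of sign $\eta(z_\phi)$.

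\item[($\Theta$)] In both cases, if $\phi$ is tempered then $\Theta(\pi(\phi,\eta))$ is irreducible or zero.
\end{itemize}

Replacing $(Y,Y')$ by $(\delta^{-1}Y,\delta Y')$ changes none of the groups, signs, labels or Weil representations. Hence these statements also hold with $Y$ Hermitian and $Y'$ skew-Hermitian. We shall use them for both $E/F$ and $L/K$.

We also recall from \cite[\S 5]{GGP12} that $\epsilon_E(N)=\pm1$ if $N$ is conjugate self-dual, and that
\begin{equation}\label{E:root}
\epsilon_E(N)=1\quad\text{if $N$ is conjugate-orthogonal, for instance if $N=N'+{}^\sigma N'^\vee$.}
\end{equation}
The same is true of $\epsilon_L$.

\subsection{Irreducibility of two big theta lifts}
In this subsection, $\dim X=2n+1$ with $n\geq1$, and $m=\dim V$ is $n$ or $n+1$. The splitting characters are arbitrary, and $R=R_{V,X}$.

\begin{Prop}\label{P:Irr}
The representation $R$ is non-zero and irreducible.
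\end{Prop}

Write $X=Ee\oplus X_0\oplus Ee^*$, where $e,e^*$ is a hyperbolic pair orthogonal to $X_0$. The stabilizer of $Ee$ is a parabolic subgroup $P=(E^\times\times\U(X_0))\ltimes H$. Here $H$ is a Heisenberg group, whose centre $Z$ consists of the transvections
\[
z_e(b):x\longmapsto x+b\delta(x,e)e,\qquad b\in F.
\]
For a smooth representation $\pi$ of $\U(X)$ and $a\in F^\times$, let $\pi_a$ be the largest quotient of $\pi$ on which each $z_e(b)$ acts by $\psi_F(ab)$. Then $\pi\mapsto\pi_a$ is an exact functor to representations of $J=\U(X_0)\ltimes H$. Put
\[
S(\pi)=\{a\in F^\times\mid\pi_a\neq0\}.
\]
This set does not depend on $e$, because $\U(X)$ is transitive on non-zero isotropic vectors. It is a union of cosets of $\Nm E^\times$, because $z_{te}(b)=z_e(\Nm(t)b)$. By Fourier analysis on $Z$, it is empty only if $Z$ acts trivially on $\pi$.

We use the mixed model of $\Omega_{V,X}$ (see \cite[\S 7]{GI16}). Its space consists of the Schwartz functions $\varphi:V\to\Omega_{V,X_0}$, and
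\begin{equation}\label{E:mixed}
\begin{aligned}
((g,h)\varphi)(v)&=\Omega_{V,X_0}(g,h)\,\varphi(g^{-1}v),&&(g,h)\in\U(V)\times\U(X_0),\\
(z_e(b)\varphi)(v)&=\psi_F(b\,q(v))\,\varphi(v),&&b\in F.
\end{aligned}
\end{equation}
Here $q(v)=\delta\langle v,v\rangle\in F$, up to a fixed sign that depends on conventions and plays no role. The whole group $H$ acts pointwise. An element above $x\in X_0\simeq H/Z$ acts on $\varphi(v)$, up to a scalar, as $v\otimes x$ acts in the Heisenberg representation underlying $\Omega_{V,X_0}$.

\begin{Lem}\label{L:FJ}
If $a\in F^\times$ is not a value of $q$, then $R_a=0$. If $a=q(v)\neq0$, then
\[
R_a\simeq\Omega_{Ev,X_0}\otimes R_{v^\perp,X_0},
\]
where $\U(X_0)$ acts diagonally and $H$ acts on the first factor by its Heisenberg representation. If $R_{v^\perp,X_0}$ is irreducible, then $R_a$ is an irreducible representation of $J$.
\end{Lem}

\begin{proof}
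By \eqref{E:mixed}, the quotient $(\Omega_{V,X})_a$ is obtained by restricting functions to $q^{-1}(a)$. If this set contains $v$, then by Witt's theorem it is the orbit of $v$ under $\U(V)$. Thus
\[
(\Omega_{V,X})_a\simeq\ind_{\U(v^\perp)}^{\U(V)}\Omega_{V,X_0}\qquad\text{(compact induction)},
\]
with $J$ acting through the fibre at $v$. Both $\U(V)$ and $\U(v^\perp)$ are unimodular, so taking coinvariants gives $R_a\simeq(\Omega_{V,X_0})_{\U(v^\perp)}$. The formula now follows from (W1).

Since $H$ acts irreducibly on $\Omega_{Ev,X_0}$, with only scalar endomorphisms, every $H$-stable subspace of $R_a$ is $\Omega_{Ev,X_0}\otimes R'$ for a subspace $R'$ of $R_{v^\perp,X_0}$. It is stable under $\U(X_0)$ exactly when $R'$ is.
\end{proof}

\begin{Lem}\label{L:NoChar}
Every non-zero subquotient $\pi$ of $R$ has $S(\pi)\neq\emptyset$.
\end{Lem}

\begin{proof}
Otherwise all transvections act trivially on $\pi$, and so does the group $\SU(X)$ that they generate. This group contains $H$ and the subgroup $F^\times$ of the Levi factor $E^\times$. As $\delta_P=|\cdot|_E^{2n}$, the normalized Jacquet module $r_P(\pi)$ is then non-zero, and $F^\times$ acts on it by $|\cdot|_E^{-n}$.

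On the other hand, Kudla's filtration \cite[Thm. 2.8]{Ku86}, \cite[Ch. 3]{MVW} is an exact sequence
\[
0\to\Ind_Q^{\U(V)}\left(\calS(E^\times)\otimes\Omega_{V_0,X_0}\right)\to r_P(\Omega_{V,X})\to\beta|\cdot|_E^{m/2-n}\boxtimes\Omega_{V,X_0}\to0.
\]
Here $Q$ is the stabilizer of an isotropic line in $V$, with Levi factor $E^\times\times\U(V_0)$, and the first term is absent if $V$ is anisotropic. The two copies of $E^\times$ act on $\calS(E^\times)$ by translations twisted by unitary characters.

The $\U(V)$-coinvariants of the first term are the $Q$-coinvariants of the inducing representation twisted by $\delta_Q^{-1/2}=|\cdot|_E^{-(m-1)/2}$. So $r_P(R)$ has a two-step filtration, and $E^\times$ acts on the graded pieces by characters of absolute value
\[
|\cdot|_E^{\pm(m-1)/2}\quad\text{and}\quad|\cdot|_E^{m/2-n}.
\]
Since $1\leq m\leq2n$, these exponents are greater than $-n$. This contradicts the exactness of $r_P$.
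\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Irr}]
It suffices to prove the following two statements.
\begin{itemize}
\item[(a)] $S(R)\neq\emptyset$, and $R_a$ is irreducible for each $a\in S(R)$.
\item[(b)] $S(\pi)=S(R)$ for every non-zero subquotient $\pi$ of $R$.
\end{itemize}
Indeed, if $0\neq\pi\subsetneq R$ and $a\in S(R)$, then (b) makes both $\pi_a$ and $(R/\pi)_a$ non-zero, against (a). We argue by induction on $n$. Recall that a binary Hermitian form over $E$ represents every element of $F^\times$.

Let $n=1$. We claim that $S(R)$ is a single coset of $\Nm E^\times$, and that the corresponding $R_{v^\perp,X_0}$ is one-dimensional. If $m=1$, this is clear from Lemma \ref{L:FJ}, since $v^\perp=0$. If $m=2$, then $q$ takes values in both cosets, and the two resulting lines $v^\perp$ have opposite signs. By (P1) and ($\Theta$) in dimension one, $R_{v^\perp,X_0}$ is one-dimensional for one sign and zero for the other. This proves the claim. Now (a) follows from Lemma \ref{L:FJ}, and (b) from Lemma \ref{L:NoChar}.

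Let $n\geq2$. Each $R_{v^\perp,X_0}$ is non-zero and irreducible by induction, so Lemma \ref{L:FJ} gives (a). For (b), use Lemma \ref{L:NoChar} to choose $a=q(v)\in S(\pi)$ and $a'\in S(R_{v^\perp,X_0})$. By (a) we have $\pi_a\simeq R_a$. Hence the restriction of $\pi$ to $\U(X_0)$ has the quotient
\[
\Omega_{Ev,X_0}\otimes R_{v^\perp,X_0}.
\]
Now compute $S(\pi)$ with an isotropic vector in $X_0$. Since $a\in S(\Omega_{Ev,X_0})$ by \eqref{E:mixed}, we find that $S(\pi)$ contains every non-zero element of the form
\[
a\Nm(x)+a'\Nm(y),\qquad x,y\in E^\times.
\]
This binary form takes values in both cosets of $\Nm E^\times$. As the cosets are open, it does so with $xy\neq0$. Thus $S(\pi)=F^\times$, which proves (b).
\end{proof}

\subsection{Comparison of the two lifts}

\begin{Thm}\label{T:Key}
Let $n\geq1$. Let $X$ be Hermitian of dimension $2n+1$, and let $V$ and $V^\flat$ be skew-Hermitian of dimensions $n+1$ and $n$. Let $(\alpha,\beta)$ be splitting characters for $(V,X)$. If
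\[
\epsilon(V)\,\epsilon(V^\flat)\,\epsilon(X)=\omega_{E/F}(-1)^{n+1}\,\epsilon_E(\alpha),
\]
then
\[
R_{V,X}^{\alpha,\beta}\simeq R_{V^\flat,X}^{\alpha^{-1},\alpha^{-1}\beta}.
\]
\end{Thm}

\begin{proof}
The space $Y=V\oplus-V^\flat$ has dimension $2n+1$ and sign $\omega_{E/F}(-1)^n\epsilon(V)\epsilon(V^\flat)$. The groups $\U(Y)$ and $\U(X)$ are quasi-split. For each of them, the trivial representation is the only representation with L-parameter
\[
\phi=\sum_{j=-n}^{n}|\cdot|_E^{\,j}.
\]
By \eqref{E:root}, the terms $j$ and $-j$ cancel in $\epsilon_E(\phi\alpha^{-1})$ for $j\neq0$. Since $\epsilon_E(\alpha)\epsilon_E(\alpha^{-1})=\alpha(-1)$, we get
\[
\epsilon_E(\phi\alpha^{-1})=\epsilon_E(\alpha^{-1})=\omega_{E/F}(-1)\,\epsilon_E(\alpha)=\epsilon(Y)\,\epsilon(X).
\]
Apply (P1) with $\chi=\chi'=\alpha$. It shows that $\Omega_{Y,X}^{\alpha,\alpha}$ has a non-zero linear form invariant under $\U(Y)\times\U(X)$. This form is in particular invariant under $\U(V)\times\U(-V^\flat)$. By (W1), it descends to a non-zero $\U(X)$-invariant pairing
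\[
R_{V,X}^{\alpha,\beta}\otimes R_{-V^\flat,X}^{\alpha,\alpha\beta^{-1}}\longrightarrow\mathbb{C}.
\]
Both factors are irreducible by Proposition \ref{P:Irr}, so each is the contragredient of the other. The theorem follows from \eqref{E:dual}.
\end{proof}

\section{Proof of the main result}\label{S:Proof}

Let $n\geq1$, and let $\xi$ be a conjugate self-dual character of $L^\times$ of parity $(-1)^n$. This is the summand to be removed from the parameter. Put
\[
\alpha=\xi|_{E^\times}\cdot\mu^{-1},
\]
which is conjugate-symplectic because $\xi$ is trivial on $F^\times$. Fix a character $\beta$ of $E^\times$ with $\beta|_{F^\times}=\omega_{E/F}^{n+1}$.

\subsection{The seesaw identity}
Let $V$ and $V^\flat$ be skew-Hermitian over $E$, of dimensions $n+1$ and $n$. Let $W$ be Hermitian over $L$, of dimension $n$. For $\Sigma\in\Irr\U(W)$, denote by $\Theta(\Sigma)$ and $\Theta^\flat(\Sigma)$ the big theta lifts defined respectively by
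\[
\Omega_{V_K,W}^{\xi,\beta_L}\qquad\text{and}\qquad\Omega_{V^\flat_K,W}^{\xi^{-1},(\alpha^{-1}\beta)_L}.
\]

\begin{Prop}\label{P:Mult}
Suppose that
\begin{equation}\label{E:sign}
\epsilon(V^\flat)=\epsilon(V)\,\epsilon(W)\,\epsilon_E(\alpha)\,\gamma^n.
\end{equation}
Then for every $\Sigma\in\Irr\U(W)$,
\[
m_V(\Theta(\Sigma),\mu)=m_{V^\flat}(\Theta^\flat(\Sigma),\mu^{-1}).
\]
\end{Prop}

\begin{proof}
Put $X=\calR W\oplus\langle-1\rangle$, and use the seesaw
\[
\xymatrix{
\U(X)\ar@{-}[d]\ar@{-}[dr]&\U(V_K)\times\U(V)\ar@{-}[d]\ar@{-}[dl]\\
\U(W)\times\U(\langle-1\rangle)&\U(V).}
\]
By (W1)--(W3), the restriction of $\Omega_{V,X}^{\alpha,\beta}$ to $\U(V)\times\U(W)$ is $\Omega_{V_K,W}^{\xi,\beta_L}\otimes\overline{\omega_{V,\mu}}$, with $\U(W)$ acting on the first factor only. Therefore
\[
\Hom_{\U(W)}\left(R_{V,X}^{\alpha,\beta},\Sigma\right)\simeq\Hom_{\U(V)}\left(\Theta(\Sigma)\otimes\overline{\omega_{V,\mu}},\mathbb{C}\right).
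\]
Since $\omega_{V,\mu}$ is admissible and unitary, this says that
\[
m_V(\Theta(\Sigma),\mu)=\dim\Hom_{\U(W)}\left(R_{V,X}^{\alpha,\beta},\Sigma\right).
\]
Replacing $(V,\xi,\mu,\beta)$ by $(V^\flat,\xi^{-1},\mu^{-1},\alpha^{-1}\beta)$ in this computation gives
\[
m_{V^\flat}(\Theta^\flat(\Sigma),\mu^{-1})=\dim\Hom_{\U(W)}\left(R_{V^\flat,X}^{\alpha^{-1},\alpha^{-1}\beta},\Sigma\right).
\]

It remains to check the hypothesis of Theorem \ref{T:Key}. Write $K=F(\sqrt d)$, so that $\omega_{E/F}(d)=\gamma$ by the symmetry of the Hilbert symbol. For $w\in K^\times$, the plane $\calR\langle w\rangle$ has determinant $4d\Nm_{K/F}(w)$ in the basis $1,\sqrt d$. Diagonalizing $W$, we find
\[
\epsilon(X)=\omega_{E/F}\left((-1)^{n+1}d^n\Nm_{K/F}(\det W)\right)=\omega_{E/F}(-1)^{n+1}\gamma^n\epsilon(W).
\]
So that hypothesis is exactly \eqref{E:sign}.
\end{proof}

\subsection{The induction step}
Let $M=M_0+\xi$ be a tempered L-parameter of dimension $n+1$. Put
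\[
\lambda={}^\tau\xi\cdot\mu_L^{-1}=\xi^{-1}\alpha_L,\qquad\kappa=\lambda\xi^{-1},\qquad M^\flat=M_0\kappa.
\]
The character $\kappa$ is conjugate-symplectic, so $M^\flat$ is a tempered L-parameter of dimension $n$. We first compare the predictions for $M$ and $M^\flat$.

\begin{Lem}\label{L:Recipe}
With $N$ running over the good summands of $M$ that lie in $M_0$, we have
\begin{align*}
\eta_{M,\mu}(\xi)&=\epsilon_L(M_0\lambda),\\
\eta_{M,\mu}(N)&=\eta_{M^\flat,\mu^{-1}}(N\kappa)\,\epsilon_L(N\lambda),\\
s(M,\mu)&=s(M^\flat,\mu^{-1})\,\epsilon_L(M_0\lambda)\,\epsilon_E(\alpha)\,\gamma^n.
\end{align*}
Moreover, $\eta_{M,\mu}(z_M)=\eta_{M^\flat,\mu^{-1}}(z_{M^\flat})$.
\end{Lem}

\begin{proof}
The representations $1$ and $\Ind_L^E1=1+\omega_{L/E}$ are conjugate-orthogonal. By \eqref{E:root} and inductivity in degree zero, it follows that $\epsilon_E\circ\Ind_L^E=\epsilon_L$. So for any good summand $N$ of $M$,
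\[
\eta_{M,\mu}(N)=\epsilon_L\left({}^\tau N\otimes(M/N)\cdot\mu_L^{-1}\right).
\]
This gives the first formula. For the second, write $M/N=M_0/N+\xi$, and use $\kappa\cdot{}^\tau\kappa=\mu_L^{-2}$ together with the invariance of $\epsilon_L$ under $\tau$. The third follows from
\[
\As^+(M)=\As^+(M_0)+\Ind_L^E(M_0\cdot{}^\tau\xi)+\xi|_{E^\times}
\]
and
\[
\As^+(M^\flat)=\As^+(M_0)\cdot\kappa|_{E^\times}=\As^+(M_0)\cdot\mu^{-2}.
\]
Finally, the summands of $M_0$ that are not good add up to a representation of the form $N'+{}^\sigma N'^\vee$. By \eqref{E:root}, the product of the $\epsilon_L(N\lambda)$ over the good summands, with multiplicity, is therefore $\epsilon_L(M_0\lambda)$. The last assertion now follows from the first two formulas.
\end{proof}

\begin{Prop}\label{P:Step}
If Conjecture \ref{C} holds for $(M^\flat,\mu^{-1})$, then it holds for $(M,\mu)$.
\end{Prop}

\begin{proof}
Lemma \ref{L:Recipe} gives $\eta_{M,\mu}(z_M)=1$. Let $V$ be either space of dimension $n+1$, and let $\Pi=\pi(M,\eta)\in\Pi_M$.

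By (P2) and ($\Theta$), we have $\Pi=\Theta(\Sigma)$, where $\Sigma\in\Irr\U(W)$ has parameter $M_0\xi^{-1}\beta_L$ and is labelled by the restriction of $\eta$. Since $\eta(z_M)=1$, the sign of $W$ is $\eta(\xi)$. Define $V^\flat$ by \eqref{E:sign}. Then Proposition \ref{P:Mult} gives
\[
m_V(\Pi,\mu)=m_{V^\flat}(\Theta^\flat(\Sigma),\mu^{-1}).
\]

Next apply (P1) and ($\Theta$) to $\Sigma$, with $\chi=(\alpha^{-1}\beta)_L$ and $\chi'=\xi^{-1}$. We have $M_0\xi^{-1}\beta_L\chi^{-1}=M_0\lambda$ and $\epsilon(V_K^\flat)=1$. Hence $\Theta^\flat(\Sigma)$ is non-zero exactly when $\eta(\xi)=\epsilon_L(M_0\lambda)$, and in that case
\[
\Theta^\flat(\Sigma)=\pi(M^\flat,\eta^\flat),\qquad\eta^\flat(N\kappa)=\eta(N)\,\epsilon_L(N\lambda).
\]
By the hypothesis on $M^\flat$, the multiplicity $m_V(\Pi,\mu)$ is $1$ if the three conditions
\begin{align*}
\eta(\xi)&=\epsilon_L(M_0\lambda),\\
\eta(N)\,\epsilon_L(N\lambda)&=\eta_{M^\flat,\mu^{-1}}(N\kappa)\quad\text{for all good }N\subset M_0,\\
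\epsilon(V)\,\eta(\xi)\,\epsilon_E(\alpha)\,\gamma^n&=s(M^\flat,\mu^{-1})
\end{align*}
hold, and is $0$ otherwise. By Lemma \ref{L:Recipe}, these conditions say precisely that $\eta=\eta_{M,\mu}$ and $\epsilon(V)=s(M,\mu)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{T:Main}]
We use induction on $\dim M$, for all $\mu$ at once.

If $\dim M=1$, then $\eta_{M,\mu}$ is trivial and $\Pi_M$ consists of a single character $\Pi$. The restriction of $\Pi$ to the compact group $\U(V)$ has parameter $M|_{E^\times}=\As^+(M)$. Apply (P1) and ($\Theta$) to the pair $(V,\langle1\rangle)$. They show that $m_V(\Pi,\mu)$ is $1$ if $\epsilon(V)=\epsilon_E(M|_{E^\times}\mu^{-1})=s(M,\mu)$, and is $0$ otherwise.

If $M=M_1+\cdots+M_{n+1}$ with $n\geq1$, take $\xi=M_{n+1}$. Then $M^\flat=M_1\kappa+\cdots+M_n\kappa$ is a sum of conjugate self-dual characters of parity $(-1)^{n-1}$. The conjecture holds for $(M^\flat,\mu^{-1})$ by induction, and hence for $(M,\mu)$ by Proposition \ref{P:Step}.
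\end{proof}

Proposition \ref{P:Step} allows $M_0$ to be any tempered parameter of the right parity. The argument therefore also recovers the general inductive step of \cite[\S 3.3]{CG}.

\begin{thebibliography}{KMSW}

\bibitem[CG]{CG} R. Chen and W. T. Gan, \emph{Twisted Gan-Gross-Prasad conjecture for certain tempered L-packets}, J. Inst. Math. Jussieu; arXiv:2205.06775. References are to the version of May 2022.

\bibitem[CZ]{CZ} R. Chen and J. Zou, \emph{Big Theta equals small theta generically}, arXiv:2309.06343.

\bibitem[GGP12]{GGP12} W. T. Gan, B. H. Gross and D. Prasad, \emph{Symplectic local root numbers, central critical L-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012), 1--109.

\bibitem[GGP23]{GGP23} W. T. Gan, B. H. Gross and D. Prasad, \emph{Twisted GGP problems and conjectures}, Compos. Math. 159 (2023); arXiv:2204.10108.

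\bibitem[GI14]{GI14} W. T. Gan and A. Ichino, \emph{Formal degrees and local theta correspondence}, Invent. Math. 195 (2014), 509--672.

\bibitem[GI16]{GI16} W. T. Gan and A. Ichino, \emph{The Gross-Prasad conjecture and local theta correspondence}, Invent. Math. 206 (2016), 705--799.

\bibitem[HKS]{HKS} M. Harris, S. S. Kudla and W. J. Sweet, \emph{Theta dichotomy for unitary groups}, J. Amer. Math. Soc. 9 (1996), 941--1004.

\bibitem[KMSW]{KMSW} T. Kaletha, A. M\'inguez, S. W. Shin and P.-J. White, \emph{Endoscopic classification of representations: inner forms of unitary groups}, arXiv:1409.3731.

\bibitem[KS]{KS} E. Karasiewicz and G. Savin, \emph{The dual pair $\mathrm{Aut}(C)\times F_4$ ($p$-adic case)}, arXiv:2312.02853.

\bibitem[Ku86]{Ku86} S. S. Kudla, \emph{On the local theta-correspondence}, Invent. Math. 83 (1986), 229--255.

\bibitem[Ku94]{Ku94} S. S. Kudla, \emph{Splitting metaplectic covers of dual reductive pairs}, Israel J. Math. 87 (1994), 361--401.

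\bibitem[Le]{Le} N. H. Le, \emph{The local twisted Gan-Gross-Prasad conjecture for $\U(V_K)/\U(V)$}, arXiv:2511.01301.

\bibitem[Mok]{Mok} C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. 235 (2015), no. 1108.

\bibitem[MVW]{MVW} C. M{\oe}glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.

\bibitem[Ta]{Ta} N. Takeda, \emph{Even-degree Hermitian Ikeda lifts via Fourier-Jacobi descent}, arXiv:2609.17396.

\bibitem[We]{We} M. H. Weissman, \emph{The Fourier-Jacobi map and small representations}, Represent. Theory 7 (2003), 275--299.

\end{thebibliography}

\end{document}
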